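\documentclass[conference,letterpaper,10pt]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[noadjust]{cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\DeclareMathOperator{\erf}{erf}
\DeclareMathOperator{\erfc}{erfc}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title{Do the Sector Bisectors Achieve the Capacity of the Phase-Quantized Gaussian Channel?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bernardo, Zhu and Evans state that, for every $b$ and every signal-to-noise ratio (SNR), the complex Gaussian channel with a $b$-bit phase quantizer has its capacity achieved by $2^b$-phase shift keying (PSK) on the bisectors of the quantizer sectors. We show that this theorem is false, so no proof of it at full strength exists. For every sufficiently large $b$ there are SNRs at which PSK on the sector boundaries has a rate strictly above the stated capacity. At each SNR outside a countable set, this happens for infinitely many $b$. The cause is a pair of complex zeros of the phase density. We also give short proofs of the stated formula in two regimes where it does hold: $b\le2$ at every SNR, and every $b$ when $\mathrm{SNR}\cdot\sin^2(\pi/2^b)\ge7$.
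\end{abstract}

\section{Introduction}

Receivers with coarse analog-to-digital converters save power, but they change which signals are best to transmit. A phase quantizer is one such converter. It reports only which of $2^b$ equal sectors contains the received sample. The natural input places one symbol in the middle of each sector.

For sign quantization this choice is optimal. Singh, Dabeer and Madhow \cite{SDM} treated the real channel with one output bit. The complex channel with one bit per component, where QPSK is optimal, appears in \cite{KF,MH}. Bernardo, Zhu and Evans \cite[Theorem~1]{BZE} stated the extension to all $b$, and it is repeated in their journal paper \cite[Theorem~1]{BZE2}. Their argument passes through symmetrization, convexity in the power, a Kuhn--Tucker condition and Dubins' theorem, and then locates the mass points. Two other works are close to the question of location. Wu, Davis and Calderbank \cite{WDC} studied a real channel with a wrapping quantizer and reported simulations in which the best input moves from the cell centers to the cell boundaries. Khan \cite{Khan} determined low-power PSK optima of certain rotation-symmetric one-bit MIMO channels from the first nonconstant angular harmonic. We know of no earlier counterexample to \cite[Theorem~1]{BZE}.

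Our aim was a simpler proof of that theorem. This aim cannot be met, because the theorem is false. Section~\ref{sec:false} disproves it by comparing two rotations of one constellation (Theorem~\ref{thm:false}). The comparison contradicts the location of the mass points in \cite[Proposition~3]{BZE}. We have not examined the supplement in which that proposition is argued. The tool is Darboux's classical method, which reads the asymptotics of coefficients from the nearest complex singularities \cite[Ch.~VI]{FS}. Section~\ref{sec:true} proves the part of the theorem that we can recover (Theorem~\ref{thm:true}), using one tangent-line inequality in place of optimization over measures. Neither section uses a result of \cite{BZE,BZE2}.

\section{System Model}

The receiver quantizes the phase of $g_{\mathrm{LoS}}X+N_0$, where $N_0\sim\mathcal{CN}(0,\sigma^2)$, $g_{\mathrm{LoS}}\ne0$ and $\mathbb E|X|^2\le P$. After scaling and a fixed rotation, it observes the index $Y$ of the sector that contains $U+N$, where
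\[
N\sim\mathcal{CN}(0,1),\qquad \mathbb E|U|^2\le P'=|g_{\mathrm{LoS}}|^2P/\sigma^2 .
\]
Put $M=2^b$ and $\delta=\pi/M$. Sector $S_k$, with $k$ taken modulo $M$, consists of the points whose phase is within $\delta$ of $2k\delta$. Thus \emph{phase $0$ is a bisector and phase $\delta$ is a boundary}. The angle $\pi/2^b$ of \cite{BZE} is our angle $0$. Rates are in nats, $Q$ is the standard normal tail, and $h_2$ is the binary entropy function.

Write an input as $u=re^{j\theta}$ with $\alpha=r^2$. In polar coordinates, the probability of output $k$ is
\begin{equation}\label{eq:W}
W_k(\alpha,\theta)=\frac{e^{-\alpha}}{2\pi}\int_{(2k-1)\delta}^{(2k+1)\delta}f\big(r\cos(\phi-\theta)\big)\,d\phi,
\end{equation}
where
\[
f(z)=\int_0^\infty 2\rho\,e^{-\rho^2+2\rho z}\,d\rho .
\]
The entropy $H(u)=H(\alpha,\theta)=-\sum_kW_k\ln W_k$ is even and $2\delta$-periodic in $\theta$. Equiprobable signaling on the $M$ points $re^{j(\theta+2k\delta)}$ makes $Y$ uniform, so its rate is
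\[
R(\alpha,\theta)=\ln M-H(\alpha,\theta).
\]
The capacity $C$ is the supremum of $I(U;Y)$ under the power constraint. Since $I(U;Y)\le\ln M-\mathbb EH(U)$,
\begin{equation}\label{eq:sandwich}
\max_\theta R(P',\theta)\le C\le\ln M-\inf_{\mathbb E|U|^2\le P'}\mathbb EH(U).
\end{equation}
In this notation, \cite[Theorem~1]{BZE} asserts that
\begin{equation}\label{eq:claim}
C=R(P',0)
\end{equation}
for all $b\ge1$ and $P'>0$.

Both of the following sections rely on a few properties of $f$.

\begin{lemma}\label{lem:f}
The function $f$ is entire and satisfies
\begin{align}
zf'(z)&=(2z^2+1)f(z)-1,\label{eq:ode}\\
f(z)-f(-z)&=2\sqrt\pi\,ze^{z^2}.\label{eq:odd}
\end{align}
It has zeros. Each zero $z$ is simple, lies on neither coordinate axis, and has $f(-z)\ne0$.
\end{lemma}
\begin{proof}
Let $F(z)=\int_0^\infty e^{-\rho^2+2\rho z}d\rho$. Then $F'=f$, and integrating the $\rho$-derivative of the integrand gives $f=1+2zF$. Differentiating this gives \eqref{eq:ode}. The Gaussian integral $F(z)+F(-z)=\sqrt\pi e^{z^2}$ gives \eqref{eq:odd}.

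We have $|f(z)|\le f(|z|)\le1+2\sqrt\pi|z|e^{|z|^2}$. If $f$ had no zero, Hadamard's factorization theorem would make $f'/f$ a polynomial. By \eqref{eq:ode}, $1/f$ would then be a polynomial without zeros, so $f$ would be constant. This contradicts \eqref{eq:odd}.

Let $z$ be a zero. It is not real, since $f>0$ on $\mathbb R$. Equation \eqref{eq:ode} gives $f'(z)=-1/z\ne0$, and \eqref{eq:odd} gives $f(-z)\ne0$. Since $f(\bar z)=0$, it follows that $\bar z\ne-z$.
\end{proof}

\section{Suboptimality of the Bisector Input for Fine Phase Quantization}\label{sec:false}

By \eqref{eq:sandwich}, formula \eqref{eq:claim} fails whenever $R(P',\delta)>R(P',0)$. We first describe the complex zeros of the phase density. We then show that the zeros nearest to the unit circle control $R(P',0)-R(P',\delta)$ for large $M$. Finally, we show that their contribution changes sign.

\subsection{Location of the complex zeros}

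For $v\in\mathbb C\setminus\{0\}$ define
\[
q(v)=e^{-\alpha}f\Big(\frac r2\big(v+v^{-1}\big)\Big).
\]
On the unit circle, $q$ is $2\pi$ times the density of the phase error, so it is positive there. Also $q(1/v)=q(v)$ and $q(\bar v)=\overline{q(v)}$.

The zeros $z=x+jy$ of $f$ correspond one-to-one to the zeros $t$ of $q$ in $0<|t|<1$ through
\begin{equation}\label{eq:t}
r(t+t^{-1})=2z .
\end{equation}
Each such $t$ is simple and not real. Write $t=|t|e^{j\psi}$, and put $a=\frac r2(|t|^{-1}+|t|)$ and $c=\frac r2(|t|^{-1}-|t|)$. Then $x=a\cos\psi$, $y=-c\sin\psi$ and $a^2-c^2=r^2$. Since $xy\ne0$,
\begin{equation}\label{eq:conics}
\frac{x^2}{a^2}+\frac{y^2}{c^2}=1,\qquad
\frac{x^2}{\cos^2\psi}-\frac{y^2}{\sin^2\psi}=r^2 .
\end{equation}
In particular, \emph{$z$ and $\psi$ determine $r$}.

The zeros of $q$ in the unit disc can accumulate only at $0$, so some of them have the largest modulus. Call $r$ \emph{regular} if these form a single conjugate pair.

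\begin{lemma}\label{lem:regular}
All but countably many $r>0$ are regular.
\end{lemma}
\begin{proof}
Fix zeros $z_1,z_2$ of $f$ with $z_2\notin\{z_1,\bar z_1\}$. Lemma~\ref{lem:f} also excludes $z_2\in\{-z_1,-\bar z_1\}$, so $(x_1^2,y_1^2)\ne(x_2^2,y_2^2)$. If $z_1$ and $z_2$ give the same $|t|$, both satisfy the first equation of \eqref{eq:conics} with the same $a$ and $c$. These two linear equations in $(a^{-2},c^{-2})$ have at most one solution. Each of the countably many pairs $z_1,z_2$ therefore excludes at most one value $r=\sqrt{a^2-c^2}$.
\end{proof}

\subsection{Rate difference between the two rotations}

Fix a regular $r_0$, and let $z$ be a zero of $f$ that gives a member of the pair of largest modulus. For $r$ near $r_0$, define $t=t(r)$ by \eqref{eq:t} with this fixed $z$. Using $f'(z)=-1/z$, put
\begin{equation}\label{eq:A}
A=tq'(t)=e^{-\alpha}\,\frac{1-t^2}{1+t^2}.
\end{equation}
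Since $|t|<1$, we have $\Re A>0$.

\begin{proposition}\label{prop:asym}
There is a compact interval $J$ with $r_0$ in its interior such that, as $M\to\infty$ and uniformly for $r\in J$,
\begin{equation}\label{eq:asym}
R(\alpha,0)-R(\alpha,\delta)=\frac8{M^2}\Re\big(At^M\big)+O\Big(\frac{|t|^M}{M^3}\Big).
\end{equation}
\end{proposition}
\begin{proof}
We take $J$ short and $M$ large. All implied constants are independent of $r\in J$, of $M$, and of the indices $k,n$.

\emph{Step 1: reduction to Fourier coefficients.} Define
\[
w(v)=\frac1{2\delta}\int_{-\delta}^{\delta}q(ve^{js})\,ds=\sum_{k\in\mathbb Z}w_kv^k .
\]
This function has the same two symmetries as $q$, so $w_k=w_{-k}\in\mathbb R$. By Taylor's theorem, $w-q$ and $w'-q'$ are $O(M^{-2})$ on compact subsets of $\mathbb C\setminus\{0\}$.

Let $g_n=g_{-n}$ be the Fourier coefficients of the smooth function $w\ln w$ on the unit circle. By \eqref{eq:W}, $MW_k=w(e^{j(2k\delta-\theta)})$. Hence $R=\sum_kW_k\ln(MW_k)$ is the average of $w\ln w$ over $M$ equally spaced points, which is $\sum_{m\in\mathbb Z}g_{mM}e^{jmM\theta}$. Therefore
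\begin{equation}\label{eq:alias}
R(\alpha,0)-R(\alpha,\delta)=4(g_M+g_{3M}+g_{5M}+\cdots).
\end{equation}

\emph{Step 2: the coefficients of $\ln w$.} Choose $0<\kappa<|t(r_0)|$ so that, at $r=r_0$, the only zeros of $q$ in the annulus $\mathcal A=\{\kappa\le|v|\le1/\kappa\}$ are $t,\bar t,1/t,1/\bar t$. They are simple. By Rouch\'e's theorem, the zeros of $w$ in $\mathcal A$ are $\tau,\bar\tau,1/\tau,1/\bar\tau$, where
\[
\tau=t(r)+O(M^{-2}),
\]
and $|\tau|$ stays in a compact subinterval of $(\kappa,1)$. Write
\[
w(v)=B(v)(1-\tau v)(1-\bar\tau v)(1-\tau/v)(1-\bar\tau/v).
\]
Then $B$ is holomorphic and zero-free on $\mathcal A$, and positive on the unit circle. So $\ln B$ is single-valued and holomorphic on $\mathcal A$. As $(r,\delta)\to(r_0,0)$, the function $B$ converges to a zero-free limit, uniformly on $\partial\mathcal A$ and hence on $\mathcal A$. Thus $\ln B=O(1)$ on $\mathcal A$.

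Apply Cauchy's estimate to $\ln B$ and expand the logarithms of the other four factors. The Fourier coefficients $\ell_n$ of $\ln w$ are then all $O(1)$, and
\[
\ell_n=-\frac2n\Re\tau^n+O(\kappa^n),\qquad n\ge1 .
\]
Cauchy's estimate on the circles $|v|=\kappa^{\pm3}$ gives $w_k=O(\kappa^{3|k|})$, and so $w_k\tau^{-k}=O(\kappa^{2|k|})$.

\emph{Step 3: the coefficients of $w\ln w$.} In $g_n=\sum_kw_k\ell_{n-k}$, the terms with $|k|>n/2$ contribute $O(\kappa^n)$. Hence
\[
g_n=-2\Re\Big(\tau^n\sum_{|k|\le n/2}\frac{w_k\tau^{-k}}{n-k}\Big)+O(\kappa^n).
\]
For $|k|\le n/2$ we have $\frac1{n-k}=\frac1n+\frac k{n^2}+O(\frac{k^2}{n^3})$. Substitute this and extend the first two resulting sums to all $k$, which adds only an exponentially small error. The inner sum becomes
\[
\frac1n\sum_kw_k\tau^{-k}+\frac1{n^2}\sum_kkw_k\tau^{-k}+O(n^{-3}).
\]
The first sum is $w(1/\tau)=0$. The second is $-\tau w'(\tau)$, because $w_k=w_{-k}$. As $\kappa/|\tau|$ is bounded away from $1$, we obtain
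\[
g_n=\frac2{n^2}\Re\big(\tau w'(\tau)\,\tau^n\big)+O\Big(\frac{|\tau|^n}{n^3}\Big).
\]
Now $\tau w'(\tau)=A+O(M^{-2})$ and $\tau^M=t^M(1+O(1/M))$. The terms after $g_M$ in \eqref{eq:alias} sum to $O(|\tau|^{3M})$. This proves \eqref{eq:asym}.
\end{proof}

\subsection{Sign changes of the rate difference}

The leading term in \eqref{eq:asym} has the sign of $\cos(M\psi+\gamma)$, where $\gamma=\arg A\in(-\pi/2,\pi/2)$. It remains to make this cosine negative.

\begin{theorem}\label{thm:false}
The capacity formula \eqref{eq:claim} is false in general. More precisely, the strict inequality
\[
C\ge R(P',\pi/2^b)>R(P',0)
\]
holds in each of the following cases.
\begin{enumerate}
\item[(i)] Given any nonempty open interval of SNRs, it holds for every sufficiently large $b$ at some $P'$ in that interval.
\item[(ii)] Given any $P'>0$ outside a fixed countable set, it holds for infinitely many $b$.
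\end{enumerate}
\end{theorem}
\begin{proof}
(i) By Lemma~\ref{lem:regular}, choose a regular $r_0$ with $r_0^2$ in the interval. Shrink $J$ so that $r^2$ lies in the interval for all $r\in J$. A continuous choice of $\psi(r)$ on $J$ is not constant, since $z$ and $\psi$ determine $r$. For every large $M$, the continuous function $M\psi(r)+\gamma(r)$ therefore covers an interval of length more than $2\pi$. At some $r\in J$ its cosine is $-1$, so $\Re(At^M)=-|A||t|^M$. Since $|A|$ is bounded away from $0$ on $J$, the right side of \eqref{eq:asym} is negative at this $r$ once $M$ is large.

(ii) Discard the irregular $r$. Also discard those $r$ for which some zero of $f$ gives $2^b\psi\in2\pi\mathbb Z$ for some $b$. Only countably many values are lost, again because $z$ and $\psi$ determine $r$. For any remaining $r$, by \eqref{eq:asym} it suffices to show
\[
\liminf_{b\to\infty}\cos(2^b\psi+\gamma)<0 .
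\]
Suppose not. Then every limit point of $2^b\psi$ modulo $2\pi$ has a representative in $\Gamma=[-\gamma-\frac\pi2,-\gamma+\frac\pi2]\subset(-\pi,\pi)$. Let $\xi\in\Gamma$ be one. Its double is also a limit point, while $|\gamma|<\pi/2$ gives $2\xi\pm2\pi\notin\Gamma$. Hence $2\xi\in\Gamma$. Repeating this gives $2^m\xi\in\Gamma$ for all $m$, so $\xi=0$. Thus $2^b\psi\to0$ modulo $2\pi$. A small nonzero residue doubles at each step, so the residues must eventually equal $0$. That case was discarded.
\end{proof}

The argument for (ii) is an elementary instance of the theory of doubling orbits confined to a semicircle \cite{BS}.

\emph{Numerical remark (not proved, and not used).} The zeros of $f$ are $j$ times the saddle points of $e^{-\zeta^2}\erfc(-j\zeta)$, which are tabulated in \cite{FCC}. The pair nearest the origin is approximately $1.2252\pm2.5471j$. For $b=6$ and $P'=0.1$, it gives $\cos(M\psi+\gamma)\approx-0.96$, and the leading term of \eqref{eq:asym} is about $-10^{-83}$. We therefore expect \eqref{eq:claim} to fail already at $b=6$, but we have not made the error term explicit enough to prove this. A difference of this size is invisible in ordinary floating-point computation.

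\section{Optimality of the Bisector Input at Low Resolution or High SNR}\label{sec:true}

Put $h(\alpha)=H(\alpha,0)$. Suppose that $T$ is a nonincreasing affine function with
\begin{equation}\label{eq:tangent}
T(P')=h(P'),\qquad H(\alpha,\theta)\ge T(\alpha)\ \text{ for all }\alpha,\theta .
\end{equation}
Then every admissible input has $\mathbb EH(U)\ge T(\mathbb E|U|^2)\ge h(P')$, and \eqref{eq:sandwich} yields \eqref{eq:claim}. In both regimes below, $T$ is the tangent to $h$ at $P'$.

\subsection{Convexity for one and two bits}

The next lemma is known. It appears in \cite[Appendix~III]{SDM}, with a numerical check on a bounded range, and has an analytic proof in \cite[Lemma~9]{Khan}. We include a short proof for completeness.

\begin{lemma}\label{lem:chi}
The function $\chi(s)=h_2(Q(\sqrt{2s}))$ is decreasing and convex on $[0,\infty)$.
\end{lemma}
\begin{proof}
Let $\Lambda(x)=\ln\frac{1+\erf x}{1-\erf x}$. For $x>0$,
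\[
-2\sqrt\pi\,\chi'(x^2)=\frac{e^{-x^2}\Lambda(x)}x=\int_0^1e^{-(1-s^2)x^2}G(sx)\,ds,
\]
where $G(x)=e^{-x^2}\Lambda'(x)=\frac4{\sqrt\pi}e^{-2x^2}/(1-\erf^2x)$. We use the classical identity
\[
1-\erf^2x=\frac4\pi\int_0^1\frac{e^{-(1+s^2)x^2}}{1+s^2}\,ds,
\]
whose two sides agree at $0$ and have the same derivative. It shows that $e^{2x^2}(1-\erf^2x)$ increases. Thus $G$ is positive and decreasing, and so is $-\chi'$.
\end{proof}

\subsection{Convexity away from the sector boundaries}

In this subsection $b\ge3$ and, without loss of generality, $|\theta|\le\delta$. The distance from $u$ to the boundary of $S_0$ is
\[
d=r\sin(\delta-|\theta|).
\]
A dot denotes differentiation with respect to either $\theta$ or $\alpha$. The statements hold for both choices.

\begin{lemma}\label{lem:density}
Let $p=e^{-\alpha}f(r\cos(\phi-\theta))$ with $\delta\le|\phi|\le\pi$. If $d^2\ge3/2$, then $\dot p^2\le2p\ddot p$.
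\end{lemma}
\begin{proof}
With $L=\ln p$, the assertion is $\dot L^2+2\ddot L\ge0$. Put $x=r\cos(\phi-\theta)$, $y=r\sin(\phi-\theta)$ and $\mu=f'(x)/f(x)>0$. The Cauchy--Schwarz inequality gives $ff''\ge f'^2$, so $\mu'=d\mu/dx\ge0$. Direct differentiation gives
\begin{align*}
\text{in }\theta:&\quad\dot L=y\mu,&\ddot L&=y^2\mu'-x\mu,\\
\text{in }\alpha:&\quad\dot L=\frac{x\mu}{2\alpha}-1,&\ddot L&=\frac{x^2\mu'-x\mu}{4\alpha^2}.
\end{align*}
If $x\le0$, then $\ddot L\ge0$ in both cases.

Let $x>0$. Then $|y|$ is the distance from $u$ to the ray of phase $\phi$, so $y^2\ge d^2\ge3/2$. Also $f(x)>1$, and \eqref{eq:ode} reads
\[
x\mu=2x^2+1-1/f .
\]
In particular $\mu\ge2x$. In $\theta$, this gives $2\ddot L\ge-2x\mu\ge-\mu^2\ge-\dot L^2$. In $\alpha$, it gives
\[
\dot L=-\frac{y^2}\alpha+\frac{1-1/f}{2\alpha}\le-\frac1\alpha .
\]
Here $y^2/\alpha$ is constant and $1-1/f$ increases with $\alpha$. Hence $2\ddot L\ge-1/\alpha^2\ge-\dot L^2$.
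\end{proof}

\begin{proposition}\label{prop:convex}
If $d^2\ge3/2$, then $\ddot H\ge0$.
\end{proposition}
\begin{proof}
Let $\varepsilon=1-W_0$. Integrate $|\dot p|\le\sqrt{2p\ddot p}$ over $\phi$ and apply the Cauchy--Schwarz inequality. This gives $\dot W_k^2\le2W_k\ddot W_k$ for $k\ne0$, and $\dot\varepsilon^2\le2\varepsilon\ddot\varepsilon$. In particular these second derivatives are nonnegative.

The sector $S_0$ is the intersection of two half-planes whose edges are at distance at least $d$ from $u$. So $\varepsilon\le2Q(\sqrt3)<1/11$, and $W_0\ge10\varepsilon\ge10W_k$ for $k\ne0$. Therefore
\begin{align*}
\ddot H&=\sum_{k\ne0}\Big(\ddot W_k\ln\frac{W_0}{W_k}-\frac{\dot W_k^2}{W_k}\Big)-\frac{\dot\varepsilon^2}{W_0}\\
&\ge\ddot\varepsilon\,\big(\ln10-2-\tfrac15\big)\ge0 .\qedhere
\end{align*}
\end{proof}

Inputs near a boundary are handled by the following two estimates.

\begin{lemma}\label{lem:bounds}
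(i) If $d^2<3/2$, then $H(u)>0.17$.
(ii) At $\alpha_1=5/\sin^2\delta$, we have $h(\alpha_1)\le7/(e^5-1)$.
\end{lemma}
\begin{proof}
(i) The nearer edge of $S_0$ gives $W_0\le1-Q(\sqrt3)<0.959$. Every other sector is convex and does not have $u$ in its interior, so it has probability at most $1/2$. If $W_0\ge1/2$, then $H\ge h_2(W_0)\ge h_2(0.041)>0.17$. Otherwise $H\ge\ln2$.

(ii) Send $u=\sqrt{\alpha_1}$ and label the outputs by $-M/2<Y\le M/2$. For $1\le m\le M/2$, the event $|Y|\ge m$ requires $|N|^2\ge\alpha_1\sin^2\beta_m$, where $\beta_m=\min\{(2m-1)\delta,\pi/2\}$.

We claim that $\sin^2\beta_m\ge m\sin^2\delta$. This is an equality for $m=1$. If $m\ge2$ and $\beta_m<\pi/2$, it follows from $\sin\beta_m\ge\frac2\pi(2m-1)\delta\ge\sqrt m\,\delta$. If $\beta_m=\pi/2$, it follows from $m\delta^2\le\pi^2/(2M)<1$.

Since $|N|^2$ is exponential with mean $1$, we get $\Pr(|Y|\ge m)\le e^{-5m}$, and so $\mathbb E|Y|\le1/(e^5-1)$. Gibbs' inequality with weights $e^{-5|k|}$ now gives
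\[
h(\alpha_1)\le5\,\mathbb E|Y|+\ln\Big(1+\frac2{e^5-1}\Big)\le\frac7{e^5-1}.\qedhere
\]
\end{proof}

\subsection{Capacity in the two regimes}

\begin{theorem}\label{thm:true}
Suppose that $b\in\{1,2\}$, or that $P'\sin^2(\pi/2^b)\ge7$. Then $C=R(P',0)$, and equiprobable $2^b$-PSK of full power on the sector bisectors achieves capacity.
\end{theorem}
\begin{proof}
We verify \eqref{eq:tangent} for the tangent $T$ to $h$ at $P'$.

For $b=1$, we have $H(u)=\chi((\Re u)^2)\ge\chi(\alpha)$. For $b=2$, let $u_1,u_2$ be the coordinates of $u$ along the two boundary lines. The output is a pair of independent signs, so Lemma~\ref{lem:chi} gives $H(u)=\chi(u_1^2)+\chi(u_2^2)\ge2\chi(\alpha/2)$. In both cases $H(\alpha,\theta)\ge h(\alpha)=b\chi(\alpha/b)$, which is convex and decreasing. This proves \eqref{eq:tangent}.

Now let $b\ge3$ and $P'\sin^2\delta\ge7$. By Proposition~\ref{prop:convex}, $h$ is convex on the half-line $\alpha\sin^2\delta\ge3/2$. It is bounded, so it is also nonincreasing there. Thus $T$ is nonincreasing, and $T\le h$ on this half-line.

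If $d^2\ge3/2$, Proposition~\ref{prop:convex} shows that the even function $H(\alpha,\cdot)$ is convex on $[-|\theta|,|\theta|]$. Hence $H(\alpha,\theta)\ge h(\alpha)\ge T(\alpha)$.

If $d^2<3/2$, we use Lemma~\ref{lem:bounds}. Since $\alpha_1\le\frac57P'$ and $T(0)\ge T(P')\ge0$, we have $h(\alpha_1)\ge T(\alpha_1)\ge\frac27T(0)$. Therefore
\[
T(\alpha)\le T(0)\le\frac{49}{2(e^5-1)}<0.17<H(\alpha,\theta).\qedhere
\]
\end{proof}

\section{Conclusion}

The capacity formula of \cite[Theorem~1]{BZE} does not hold for all resolutions and SNRs. For fine quantizers, the rate difference between bisector PSK and boundary PSK oscillates in sign as the SNR varies. The oscillation is exponentially small in $2^b$, so the disproof concerns exact optimality and exhibits no loss of practical size. The formula does hold for $b\le2$, and for every $b$ above an explicit SNR. We have not determined the smallest $b$ at which it fails, or the capacity for $b\ge3$ below that SNR. We also leave open whether $2^b$-PSK is always optimal when its rotation may depend on the SNR.

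\begin{thebibliography}{10}

\bibitem{SDM}
J.~Singh, O.~Dabeer, and U.~Madhow, ``Transceiver design with low-precision analog-to-digital conversion: An information-theoretic perspective,'' arXiv:0804.1172, 2008.

\bibitem{KF}
S.~Krone and G.~Fettweis, ``Fading channels with 1-bit output quantization: Optimal modulation, ergodic capacity and outage probability,'' in \emph{Proc. IEEE Inf. Theory Workshop}, 2010.

\bibitem{MH}
J.~Mo and R.~W. Heath, Jr., ``Capacity analysis of one-bit quantized MIMO systems with transmitter channel state information,'' arXiv:1410.7353, 2014.

\bibitem{BZE}
N.~I. Bernardo, J.~Zhu, and J.~Evans, ``Is phase shift keying optimal for channels with phase-quantized output?'' in \emph{Proc. IEEE Int. Symp. Inf. Theory}, 2021, arXiv:2101.09896.

\bibitem{BZE2}
N.~I. Bernardo, J.~Zhu, and J.~Evans, ``On the capacity-achieving input of channels with phase quantization,'' \emph{IEEE Trans. Inf. Theory}, 2022, arXiv:2106.11007.

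\bibitem{WDC}
Y.~Wu, L.~M. Davis, and R.~Calderbank, ``On the capacity of the discrete-time channel with uniform output quantization,'' arXiv:0901.2545, 2009.

\bibitem{Khan}
A.~Khan, ``The capacity of a one-bit MIMO channel almost never has an exact expression: Non-analyticity in the power,'' arXiv:2612.27133, 2026.

\bibitem{FS}
P.~Flajolet and R.~Sedgewick, \emph{Analytic Combinatorics}. Cambridge Univ. Press, 2009.

\bibitem{BS}
S.~Bullett and P.~Sentenac, ``Ordered orbits of the shift, square roots, and the devil's staircase,'' \emph{Math. Proc. Cambridge Philos. Soc.}, vol.~115, 1994.

\bibitem{FCC}
H.~E. Fettis, J.~C. Caslin, and K.~R. Cramer, ``Saddle points of the complementary error function,'' \emph{Math. Comp.}, vol.~27, pp.~409--412, 1973.

\end{thebibliography}

\end{document}
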